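# Asymptotic Algebra and Decoherence-Free Algebra of a Single Dephasing Qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the ways in which the spectral and the algebraic description of open-system asymptotics can be related, for norm-continuous Markovian evolutions on a separable Hilbert space. The decoherence-free algebra $N$ embeds in an injective asymptotic algebra $A$, which carries a norm-continuous flow preserving $N$. We prove that there is no other constraint. Moreover, every such triple is produced by a bounded Hamiltonian together with the dephasing of one qubit. In particular, every type $III$ algebra is a decoherence-free algebra for this dissipator, with any prescribed injective extension as asymptotic algebra. Admitting all such extensions in every representation characterizes type $III$ algebras.

## 1 Motivation

An open quantum system loses part of its initial data to the environment, and a basic problem is to describe the part that survives. For the Markovian evolutions of Gorini, Kossakowski, Sudarshan and Lindblad (GKLS) [14, 19] there are two established answers, see the reviews [1, 2]. The *spectral* one keeps the modes that do not decay. It leads to the attractor subspace and, in infinite dimension, to the noncommutative Poisson boundary [15], its peripheral version [4] and Arveson's asymptotic lift [3]. The *algebraic* one keeps the observables that evolve multiplicatively, and leads to the decoherence-free algebra [5, 12].

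When a faithful normal stationary state exists, the two answers agree and the decoherence-free algebra is atomic [23]. Without such a state, other algebras appear. Sasso and Umanità gave an example of type $II_1$ [23]. Amato, Facchi and Konderak obtained the type $III$ Powers factors from two infinite families of jump operators [1]. These examples identify the decoherence-free algebra, but not what survives at large times. On the spectral side, Das and Peterson studied the Poisson boundaries of bimodule maps over a tracial algebra [9], and Zhou proved that the algebra is amenable exactly when one of these boundaries is trivial [26].

Prescribing the decoherence-free algebra alone is easy when many jump operators are allowed, since one can take generators of its commutant. Here we prescribe the decoherence-free algebra, the asymptotic algebra and the asymptotic flow *simultaneously*, and we do so with the fixed dissipator of a dephasing qubit:

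$$\mathcal L(X)=\mathrm i[H,X]+\gamma\,(UXU-X),\qquad U=\sigma_z\otimes 1,\quad \gamma>0. \tag{1}$$

Only the bounded Hamiltonian $H$ varies. Our main result, Theorem 1, shows that this family exhausts all possibilities. It applies to every type $III$ algebra, injective or not, in any given representation. A classical relative is the realization of amenable group actions as boundaries of matrix-valued random walks [8, 10].

The paper is organized as follows. Sect. 2 introduces the two algebras and the constraints relating them. Sect. 3 develops the tools needed for generators of the form (1). The realization theorem is proved in Sect. 4, and Sect. 5 shows that its hypothesis on the commutant is necessary. A finite-dimensional lemma is deferred to the Appendix.

## 2 Preliminary notions

Hilbert spaces are separable, von Neumann algebras have separable predual, and subalgebras contain the unit. A *quantum dynamical semigroup* (QDS) is a norm-continuous semigroup $\Phi_t=e^{t\mathcal L}$ of normal unital completely positive (UCP) maps on $\mathcal B(\mathcal H)$. The exponential also defines $\Phi_t$, as a bounded linear map, for $t<0$. A von Neumann algebra $A\subseteq\mathcal B(\mathcal K)$ is *injective* if it is the range of a UCP idempotent on $\mathcal B(\mathcal K)$, not necessarily normal.

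We use the following classical facts.

- **(F1)** The commutant of an injective algebra is injective. A properly infinite injective algebra is generated by an increasing sequence of full matrix algebras [7, 11], [24, Chaps. XV, XVI].
- **(F2)** A properly infinite von Neumann algebra is generated by one operator [25].
- **(F3)** Two faithful normal representations of a von Neumann algebra, both with properly infinite commutant, are unitarily equivalent [24, Sect. V.3].
- **(F4)** A norm-continuous one-parameter group of $*$-automorphisms of a von Neumann algebra $A$ has the form $\alpha_t(a)=e^{\mathrm ith}ae^{-\mathrm ith}$ with $h=h^*\in A$ [16, 22].

### 2.1 Spectral approach to the asymptotics

Let $\operatorname{Fix}(\Phi)=\operatorname{Ker}\mathcal L$. Let $\mathfrak M_{\rm r}$ be the reversible subspace, namely the weak-$*$ closed span of the eigenoperators of $\mathcal L$ with purely imaginary eigenvalue. In infinite dimension, non-decaying modes may also come from continuous spectrum. We therefore consider

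$$\operatorname{Attr}_\infty(\Phi)=\Big\{X\in\mathcal B(\mathcal H)\ \Big|\ \sup_{t\in\mathbb R}\|\Phi_t(X)\|<\infty\Big\}.$$

This space contains all the above eigenoperators, and in finite dimension it is the usual attractor subspace. The map $X\mapsto(\Phi_n(X))_{n\in\mathbb Z}$ identifies it linearly with

$$\mathcal A(\Phi)=\{(X_n)\in\ell^\infty(\mathbb Z,\mathcal B(\mathcal H))\mid X_{n+1}=\Phi_1(X_n)\}.$$

This is Arveson's asymptotic lift [3], and we call it the *asymptotic algebra*. The entrywise action of $\Phi_t$ on it is the *asymptotic flow*.

### 2.2 Algebraic approach to the asymptotics

The *decoherence-free algebra* $\mathcal N(\Phi)$ consists of the operators $X$ such that

$$\Phi_t(X^*X)=\Phi_t(X)^*\Phi_t(X),\qquad \Phi_t(XX^*)=\Phi_t(X)\Phi_t(X)^*\qquad (t\geqslant0).$$

It is a von Neumann algebra invariant under $\mathcal L$, on which $(\Phi_t)_{t\in\mathbb R}$ acts by $*$-automorphisms [23, Sect. 2]. Hence $\mathcal N(\Phi)\subseteq\operatorname{Attr}_\infty(\Phi)$.

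**Definition 1.** A triple $(N\subseteq A,\alpha)$ is *admissible* if $A$ is an injective von Neumann algebra, $N$ is a von Neumann subalgebra, and $\alpha$ is a norm-continuous one-parameter group of $*$-automorphisms of $A$ preserving $N$.

The next statement is a consequence of Arveson's construction [3, Sect. 5]. We include the argument for completeness.

**Proposition 1.** *For every QDS, $\mathcal N(\Phi)\subseteq\mathcal A(\Phi)$ with the asymptotic flow is an admissible triple.*

*Proof.* The space $\mathcal A(\Phi)$ is the fixed-point space of the normal UCP map $(X_n)\mapsto(\Phi_1(X_{n-1}))$ on the injective algebra $\ell^\infty(\mathbb Z,\mathcal B(\mathcal H))$. A pointwise weak-$*$ cluster point $E$ of the Cesàro means of this map is a UCP idempotent onto $\mathcal A(\Phi)$. By [6], the product $E(XY)$ makes $\mathcal A(\Phi)$ an injective $C^*$-algebra. It is weak-$*$ closed, so it is a von Neumann algebra with separable predual.

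For $t\geqslant0$ the entrywise action $\alpha_t$ of $\Phi_t$ is UCP, and $\alpha_1$ is the shift. Thus each $\alpha_t$ has a UCP inverse and is a $*$-automorphism. Moreover $\|\alpha_t-\mathrm{id}\|\leqslant\|\Phi_t-\mathrm{id}\|$.

Finally, for $X,Y\in\mathcal N(\Phi)$ the sequence $\Phi_n(X)\Phi_n(Y)=\Phi_n(XY)$ is fixed by $E$. So the embedding of $\mathcal N(\Phi)$ is a normal $*$-homomorphism with $\alpha$-invariant range. ∎

**Definition 2.** Let $(N\subseteq A,\alpha)$ be admissible, with $N$ acting faithfully and normally on $\mathcal H$. A QDS on $\mathcal B(\mathcal H)$ *realizes* the triple if $\mathcal N(\Phi)=N$ and the embedding $N\to\mathcal A(\Phi)$ extends to a $*$-isomorphism $A\to\mathcal A(\Phi)$ intertwining the flows.

## 3 Markovian evolutions of a dephasing qubit

Fix $\gamma>0$ and a symmetry $U=U^*=U^{-1}$. We write $\Phi^G$ for the QDS generated by (1) with Hamiltonian $G$.

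**Lemma 1.** *Every $X\in\mathcal N(\Phi^G)$ commutes with $U$ and with $G-UGU$.*

*Proof.* Differentiating $\Phi^G_t(X^*X)=\Phi^G_t(X)^*\Phi^G_t(X)$ at $t=0$ gives $(UXU-X)^*(UXU-X)=0$. So $X$ commutes with $U$. The same applies to $\mathcal L(X)=\mathrm i[G,X]\in\mathcal N(\Phi^G)$, whence $[G,X]=U[G,X]U=[UGU,X]$. ∎

### 3.1 Perturbations supported on a transient projection

We use the standard Poisson unravelling of (1). Take a Poisson process of rate $\gamma$. For a bounded operator $G$, let $V_G(t,s)$ be the random propagator that evolves by $e^{-\mathrm iG\tau}$ between jump times and applies $U$ at each jump time in $(s,t]$. For self-adjoint $G$ it is unitary, and the Dyson series gives

$$\Phi^G_{t-s}(X)=\mathbb E\,[V_G(t,s)^*XV_G(t,s)].$$

For any bounded $W$, Duhamel's formula holds along each trajectory:

$$V_{G+W}(t,0)=V_G(t,0)-\mathrm i\int_0^tV_G(t,s)\,W\,V_{G+W}(s,0)\,ds. \tag{2}$$

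For a random vector put $\|\xi\|_2=(\mathbb E\|\xi\|^2)^{1/2}$. Given a projection $q$ and a self-adjoint $G$, define the *return amplitude*

$$r_G(t)=\|q\,\Phi^G_t(q)\,q\|^{1/2}=\sup\{\|qV_G(t,0)\xi\|_2\mid \xi\in q\mathcal H,\ \|\xi\|=1\}.$$

If $\zeta$ takes values in $q\mathcal H$ and depends only on the jumps up to time $s$, independence of increments gives

$$\|qV_G(t,s)\zeta\|_2\leqslant r_G(t-s)\,\|\zeta\|_2. \tag{3}$$

Also, for self-adjoint $W$, formula (2) gives

$$r_{G+W}(t)\leqslant r_G(t)+t\|W\|. \tag{4}$$

The next lemma adapts Kato's theory of smooth perturbations [18], which was applied to Lindblad equations in [13]. Here the unperturbed evolution is itself dissipative.

**Lemma 2.** *Suppose that $\int_0^\infty r_G(t)\,dt\leqslant C$, and let $W=W^*=qWq$ satisfy $C\|W\|<1$. Put $\Phi^0=\Phi^G$ and $\Phi=\Phi^{G+W}$. Then*

$$\Gamma^0=\int_0^\infty\Phi^0_t(q)\,dt,\qquad\Gamma=\int_0^\infty\Phi_t(q)\,dt$$

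*are bounded operators, and there is a constant $\kappa$ such that every normal state $\sigma$ satisfies*

$$\sup_{t\geqslant0}\|\sigma\circ(\Phi_t-\Phi^0_t)\|\leqslant\kappa\,\min\{\sigma(\Gamma),\sigma(\Gamma^0)\}^{1/2}. \tag{5}$$

*Proof.* Write $r=r_G$. Fix a unit vector $\xi$ and set

$$\xi^0_t=V_G(t,0)\xi,\qquad \xi_t=V_{G+W}(t,0)\xi,\qquad \zeta_t=V_{G-\mathrm iq}(t,0)\xi.$$

Let $a^0(t)$, $a(t)$ and $c(t)$ be the $\|\cdot\|_2$-norms of $q\xi^0_t$, $q\xi_t$ and $q\zeta_t$. Thus $a^0(t)^2=\langle\xi,\Phi^0_t(q)\xi\rangle$ and $a(t)^2=\langle\xi,\Phi_t(q)\xi\rangle$.

Jumps preserve the norm, and between jumps $\frac d{dt}\|\zeta_t\|^2=-2\|q\zeta_t\|^2$. Hence $\|c\|_{L^2}^2\leqslant1/2$. By (2) and (3),

$$a^0\leqslant c+r*c,\qquad a\leqslant a^0+\|W\|\,r*a,$$

where $*$ is convolution on $\mathbb R^+$. Young's inequality on $[0,T]$, followed by $T\to\infty$, yields

$$\|a^0\|_{L^2}\leqslant\frac{1+C}{\sqrt2},\qquad\|a\|_{L^2}\leqslant\frac{\|a^0\|_{L^2}}{1-C\|W\|}.$$

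So $\Gamma^0$ is bounded and $\Gamma\leqslant(1-C\|W\|)^{-2}\,\Gamma^0$.

Next, by (2), unitarity and (3),

$$\begin{aligned}
\|\xi_t-\xi^0_t\|_2^2&=2\operatorname{Re}\iint_{0<s<s'<t}\mathbb E\,\langle qV_G(s',s)W\xi_s,\,W\xi_{s'}\rangle\,ds\,ds'\\
&\leqslant2\|W\|^2\iint_{0<s<s'}r(s'-s)\,a(s)\,a(s')\,ds\,ds'\ \leqslant\ 2C\|W\|^2\langle\xi,\Gamma\xi\rangle .
\end{aligned}$$

Since $|\langle\xi,(\Phi_t-\Phi^0_t)(X)\xi\rangle|\leqslant2\|X\|\,\|\xi_t-\xi^0_t\|_2$, this proves (5) for vector states. Every normal state is a mixture of vector states, and the right-hand side of (5) is concave in $\sigma$. ∎

### 3.2 An evolution that is both transient and mixing

Let $A\subseteq\mathcal B(\mathcal K)$ be injective with $A'$ properly infinite. We need an evolution that forgets everything except $A$ and has an integrable return amplitude. Finite-dimensional approximants give forgetting, but they are recurrent. We reconcile the two requirements with an infinite register whose far sites evolve freely for very long times.

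On $\mathbb C^3$ let $Z=\operatorname{diag}(1,0,-1)$ and $f=(\frac12,\frac1{\sqrt2},\frac12)$, so that $\langle f,e^{\mathrm isZ}f\rangle=\cos^2(s/2)$. Let $\mathcal R=\bigotimes_{k\geqslant1}(\mathbb C^3,f)$ be the infinite tensor product with reference vector $\Omega=f\otimes f\otimes\cdots$. Set

$$\mathcal H=\mathbb C^2\otimes\mathcal K\otimes\mathcal R,\qquad U=\sigma_z,\qquad q=|\Omega\rangle\langle\Omega|,\qquad\eta=1/128. \tag{6}$$

Operators on a tensor factor are identified with their ampliations to $\mathcal H$. We write $Z_k$ for $Z$ at site $k$ of $\mathcal R$, and $e$ for $|f\rangle\langle f|$ at site $1$. Note that $q\leqslant e$.

**Proposition 2.** *There is a self-adjoint $G$, commuting with $A$, such that*

a) $\|G\|\leqslant3/2$ *and* $\frac12(G-UGU)=\eta\,\sigma_x(1-e)$;

b) $\int_0^\infty r_G(t)\,dt\leqslant13$;

c) $\lim_{t\to\infty}\|\omega\circ\Phi^G_t\|=\|\omega|_A\|$ *for every normal functional $\omega$.*

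*Proof.* By (F1), $A'$ is generated by full matrix algebras $F_1\subseteq F_2\subseteq\cdots$. Let $D_n=M_2\otimes F_n\otimes M_3^{\otimes n}$, acting on the qubit, on $\mathcal K$ and on the first $n$ sites.

Let $\mathcal Y$ be the set of sequences $Y=(Y_n)_{n\geqslant1}$ with

$$Y_n=Y_n^*\in D_n,\qquad[Y_n,U]=0,\qquad\|Y_n\|\leqslant256^{-n}.$$

It is compact and metrizable in the product topology. Define

$$G_Y=\sum_{k\geqslant1}2^{-k}Z_k+\eta\,\sigma_x(1-e)+\sum_{n\geqslant1}Y_n .$$

The map $Y\mapsto G_Y$ is norm-continuous. Each $G_Y$ commutes with $A$ and satisfies a). We show that b) holds for all $Y$ and c) for generic $Y$.

*Step 1: transience.* Suppose first that $Y_k=0$ for $k>n$. Then $G_Y=G_n+P_n$, with $G_n\in D_n$ and $P_n=\sum_{k>n}2^{-k}Z_k$. Since $U\in D_n$, the sites $k>n$ evolve freely along every trajectory. By Viète's product formula,

$$r_{G_Y}(t)\leqslant\prod_{k>n}\cos^2(2^{-k-1}t)=\left(\frac{\sin(2^{-n-1}t)}{2^{-n-1}t}\right)^2\leqslant\frac{4^{n+1}}{t^2}.$$

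For arbitrary $Y$ and every $n\geqslant1$, inequality (4) then gives

$$r_{G_Y}(t)\leqslant\frac{4^{n+1}}{t^2}+\frac{256^{-n}}{255}\,t.$$

We use this bound on $[8^n,8^{n+1}]$, and $r_{G_Y}\leqslant1$ on $[0,8]$:

$$\int_0^\infty r_{G_Y}(t)\,dt\leqslant8+\sum_{n\geqslant1}\Big(4\cdot2^{-n}+\frac{32}{255}\,4^{-n}\Big)<13 .$$

*Step 2: mixing.* Averaging over larger and larger finite pieces is the idea behind the trivial boundaries constructed in [17, 21, 26]. We implement it by a category argument.

Let $\omega$ be a normal functional vanishing on $A$, and put

$$m_\omega(Y)=\inf_{t\geqslant0}\|\omega\circ\Phi^{G_Y}_t\|=\lim_{t\to\infty}\|\omega\circ\Phi^{G_Y}_t\|.$$

As an infimum of continuous functions, $m_\omega$ is upper semicontinuous. Thus $\{m_\omega<\varepsilon\}$ is open for every $\varepsilon>0$. We claim that it is dense.

Given $Y$ and $n$, define $Y'$ by $Y'_k=Y_k$ for $k<n$ and $Y'_k=0$ for $k>n$, leaving $Y'_n$ free. Write $G_{Y'}=G_n+P_n$ as above. In the eigenbasis of $\sigma_z$, the off-diagonal blocks of $G_n$ equal $\eta(1-e)\neq0$. Its diagonal blocks range over a set with nonempty interior as $Y'_n$ varies. By Lemma 3 in the Appendix, we can choose $Y_n'$ so that the semigroup on the matrix algebra $D_n$ with Hamiltonian $G_n$ converges to the normalized trace.

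It follows that, on $\mathbb C^2\otimes\mathcal K\otimes(\mathbb C^3)^{\otimes n}$, the evolution converges in norm to a contraction with range the commutant of $D_n$. This commutant is $F_n'\subseteq\mathcal B(\mathcal K)$.

Let $q_n$ project onto the vectors having $f$ at all sites $k>n$, and let $\omega_n=\omega(q_n\cdot q_n)$. Since $q_n\to1$ strongly, $\|\omega-\omega_n\|\to0$. The functional $\omega_n$ is a tensor product whose factor on the sites $k>n$ is a state, and these sites evolve freely under $G_{Y'}$. Therefore $m_{\omega_n}(Y')\leqslant\|\omega_n|_{F_n'}\|$, and

$$m_\omega(Y')\leqslant2\|\omega-\omega_n\|+\|\omega|_{F_n'}\| .$$

The last term decreases to $0$. Indeed, choose $x_n$ in the unit ball of $F_n'$ attaining the norm. Every weak-$*$ cluster point of $(x_n)$ lies in $\bigcap_nF_n'=A$, where $\omega$ vanishes. Since $Y'\to Y$ as $n\to\infty$, the claim follows.

The normal functionals vanishing on $A$ form a separable space, and $m_\omega(Y)$ is $1$-Lipschitz in $\omega$. By Baire's theorem there is $Y$ with $m_\omega(Y)=0$ for all of them. Set $G=G_Y$.

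Finally, let $\omega$ be any normal functional. Choose a normal extension $\omega'$ of $\omega|_A$ with $\|\omega'\|\leqslant\|\omega|_A\|+\varepsilon$. Applying the above to $\omega-\omega'$ gives $\lim_t\|\omega\circ\Phi^G_t\|\leqslant\|\omega|_A\|+\varepsilon$. The opposite inequality in c) holds because $\Phi^G_t$ fixes $A$ pointwise. ∎

## 4 Interplay between the spectral and the algebraic framework

Let $N\subseteq\mathcal B(\mathcal H)$ be a von Neumann algebra. We call a symmetry $U\in N'$ *balanced* if both projections $(1\pm U)/2$ are equivalent to $1$ in $N'$. Such a symmetry exists exactly when $N'$ is properly infinite, which is automatic for $N$ of type $III$. If $N$ is a type $III$ factor, every symmetry $U\neq\pm1$ in $N'$ is balanced.

**Theorem 1.** *Let $N\subseteq\mathcal B(\mathcal H)$, let $U\in N'$ be a balanced symmetry, and let $\gamma,\delta>0$. Let $(N\subseteq A,\alpha)$ be any admissible triple, with $\alpha$ generated by $h\in A$ as in (F4). Then there is a Hamiltonian $H$, with $\|H\|\leqslant\|h\|+\delta$, such that the QDS $\Phi$ generated by*

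$$\mathcal L(X)=\mathrm i[H,X]+\gamma\,(UXU-X)$$

*realizes the triple. More precisely, $\mathcal N(\Phi)=N$, and there is a normal UCP complete isometry $J:A\to\mathcal B(\mathcal H)$ such that*

a) $J(x)=x$ *for* $x\in N$, *and* $\Phi_t\circ J=J\circ\alpha_t$ *for all* $t\in\mathbb R$;

b) $\lim_{t\to\infty}\|\omega\circ\Phi_t\|=\|\omega\circ J\|$ *for every normal functional* $\omega$;

c) $J(A)=\operatorname{Attr}_\infty(\Phi)$.

*Proof.* Since $\gamma$ and $h$ are arbitrary, a rescaling of time reduces the statement to $\delta=2$.

*Step 1: the Hamiltonian.* Represent $A$ faithfully on a space $\mathcal K$ with infinite multiplicity, so that $A'$ is properly infinite. By (F3), the representation of $N$ on each eigenspace of $U$ is unitarily equivalent to its representation on $\mathcal K\otimes\mathcal R$. We may thus assume that $\mathcal H$ and $U$ are as in (6), with $N\subseteq A$ acting on the factor $\mathcal K$.

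The commutant of $N$ in $\mathcal B(\mathcal K)$ contains $A'$, so it is properly infinite. By (F2) it has a generator $g$ with $\|g\|\leqslant1$. Put $w=3+g$ and

$$\widehat w=\begin{pmatrix}0&w\\ w^*&0\end{pmatrix}\in\mathcal B(\mathbb C^2\otimes\mathcal K),\qquad W=\eta\,\widehat w\,q .$$

Then $4\leqslant\widehat w^{\,2}\leqslant16$, $UWU=-W$ and $\|W\|\leqslant1/32$. With $G$ from Proposition 2, define

$$H=h+G+W,\qquad\Phi=\Phi^H,\qquad\Phi^0=\Phi^{h+G}.$$

Clearly $\|H\|\leqslant\|h\|+2$.

The operator $h$ commutes with $G$, $U$ and $q$. Hence $\Phi^0_t=\Phi^G_t\circ\operatorname{Ad}e^{\mathrm ith}$, and

$$\Phi^0_t|_A=\alpha_t,\qquad\Phi^0_t(q)=\Phi^G_t(q),\qquad\lim_{t\to\infty}\|\omega\circ\Phi^0_t\|=\|\omega|_A\|. \tag{7}$$

If $X\in\operatorname{Attr}_\infty(\Phi^0)$ and $\omega|_A=0$, then $\omega(X)=(\omega\circ\Phi^0_t)(\Phi^0_{-t}(X))\to0$. Therefore

$$\operatorname{Attr}_\infty(\Phi^0)=A. \tag{8}$$

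*Step 2: the decoherence-free algebra.* Every $x\in N$ commutes with $U$, $G$ and $W$, so $\mathcal L(x)=\mathrm i[h,x]$. This again lies in $N$, because $\alpha$ preserves $N$. Thus $\Phi_t|_N=\alpha_t|_N$, and $N\subseteq\mathcal N(\Phi)$.

Conversely, let $X\in\mathcal N(\Phi)$. By Lemma 1, $X$ commutes with

$$H_{\rm o}=\tfrac12(H-UHU)=\eta\,\sigma_x(1-e)+\eta\,\widehat w\,q .$$

Since $(1-e)q=0$, we have $H_{\rm o}^2=\eta^2(1-e)+\eta^2\widehat w^{\,2}q$. So $q$ is the spectral projection of $H_{\rm o}^2$ for $[4\eta^2,\infty)$. Consequently $X$ commutes with $q$, and hence with $W=H_{\rm o}q$.

The generators of $\Phi$ and $\Phi^0$ therefore agree on the $\mathcal L$-invariant algebra $\mathcal N(\Phi)$. It follows that $\Phi^0_t(X)=\Phi_t(X)$ for all real $t$, and this orbit is bounded. By (8), $X\in A$. An element of $A$ commuting with $W$ commutes with $w$ and $w^*$, so it belongs to $N$. Hence $\mathcal N(\Phi)=N$.

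*Step 3: the wave operator.* By (7) we have $r_{h+G}=r_G$, and $13\|W\|<1$, so Lemma 2 applies to $\Phi^0$ and $\Phi$. For a normal state $\omega$, the number $(\omega\circ\Phi_s)(\Gamma)=\int_s^\infty\omega(\Phi_t(q))\,dt$ tends to zero. By (5) and linearity, every normal functional $\omega$ satisfies

$$\varepsilon_\omega(s):=\sup_{t\geqslant0}\|\omega\circ\Phi_s\circ(\Phi_t-\Phi^0_t)\|\longrightarrow0\qquad(s\to\infty). \tag{9}$$

Define normal UCP maps $J_s=\Phi_s\circ\alpha_{-s}:A\to\mathcal B(\mathcal H)$ for $s\geqslant0$. By (7),

$$J_{s+t}-J_s=\Phi_s\circ(\Phi_t-\Phi^0_t)\circ\alpha_{-s-t}. \tag{10}$$

So $\omega\circ J_s$ is norm-Cauchy for every normal $\omega$, and $J_s$ converges pointwise weak-$*$ to a normal UCP map $J$. Claim a) follows from $J_s|_N=\mathrm{id}$ and $\Phi_t\circ J_s=J_{s+t}\circ\alpha_t$.

To see that $J$ is completely isometric, take $s=0$ in (10), let $t\to\infty$ and use (5). For every normal state $\sigma$,

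$$\|\sigma\circ J-\sigma|_A\|\leqslant\kappa\,\sigma(\Gamma^0)^{1/2}.$$

Choose $\sigma=\varphi\circ\Phi^G_s$, with $\varphi$ a normal state. Then $\sigma|_A=\varphi|_A$, and by (7), $\sigma(\Gamma^0)=\int_s^\infty\varphi(\Phi^0_t(q))\,dt\to0$. Thus $\Phi^G_s(J(a))\to a$ weak-$*$ for every $a\in A$. The maps $\Phi^G_s$ are complete contractions and matrix norms are weak-$*$ lower semicontinuous. So $J$ decreases no matrix norm.

*Step 4: completeness.* By (9), the numbers $\|\omega\circ\Phi_{s+t}\|$ and $\|\omega\circ\Phi_s\circ\Phi^0_t\|$ differ by at most $\varepsilon_\omega(s)$. As $t\to\infty$, the second tends to $\|(\omega\circ\Phi_s)|_A\|=\|\omega\circ J_s\|$ by (7). Letting $s\to\infty$ proves b).

By a), $J(A)\subseteq\operatorname{Attr}_\infty(\Phi)$. Conversely, let $X\in\operatorname{Attr}_\infty(\Phi)$ and $\omega\circ J=0$. Then b) gives $\omega(X)=(\omega\circ\Phi_t)(\Phi_{-t}(X))\to0$. The range of the normal isometry $J$ is weak-$*$ closed, so $X\in J(A)$. This proves c).

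Finally, $a\mapsto(J(\alpha_n(a)))_{n\in\mathbb Z}$ is a unital complete isometry of $A$ onto $\mathcal A(\Phi)$, hence a $*$-isomorphism. By a), it extends the embedding of $N$ and intertwines the flows. ∎

**Corollary 1.** *A triple $(N\subseteq A,\alpha)$ is isomorphic to the triple of some QDS if and only if it is admissible. The generator can always be taken of the form (1).*

*Proof.* Necessity is Proposition 1. For sufficiency, represent $N$ with infinite multiplicity and apply Theorem 1. ∎

Two extreme cases deserve a separate statement. In the first the two approaches agree, and in the second the spectral one sees a type $I$ factor whatever $N$ is.

**Corollary 2.** *Let $N\subseteq\mathcal B(\mathcal H)$ have a properly infinite commutant.*

a) *If $N$ is injective, there is a generator (1) with*

$$\operatorname{Fix}(\Phi)=\mathfrak M_{\rm r}=\operatorname{Attr}_\infty(\Phi)=\mathcal N(\Phi)=N .$$

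*Two normal states then approach each other in norm if and only if they agree on $N$. If $N$ is not injective, no QDS has $\operatorname{Attr}_\infty(\Phi)=\mathcal N(\Phi)=N$.*

b) *For arbitrary $N$, there is a generator (1) with $\mathcal N(\Phi)=N$ and with $\mathfrak M_{\rm r}$ completely order isomorphic to $\mathcal B(\mathcal H)$.*

*Proof.* Apply Theorem 1 with $h=0$, taking $A=N$ and $A=\mathcal B(\mathcal H)$ respectively. Then $\operatorname{Attr}_\infty(\Phi)=J(A)\subseteq\operatorname{Fix}(\Phi)$, so these spaces coincide with each other and with $\mathfrak M_{\rm r}$. The statement on states is claim b) of Theorem 1. The last assertion of a) follows from Proposition 1. ∎

*Remark 1.* Part a) covers the Powers factors of [1], as well as all injective factors of types $III_0$ and $III_1$. Its counterpart for tracial algebras in standard form, with no restriction on the number of jump operators, is Zhou's theorem [26].

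*Remark 2.* Theorem 1 also determines the peripheral point spectrum. For real $\lambda$, the solutions of $\mathcal L(X)=\mathrm i\lambda X$ are exactly the operators $J(a)$ with $[h,a]=\lambda a$.

*Remark 3.* Boundedness of $\Gamma$ forces every normal stationary state to vanish on $q$. Our semigroups are thus never faithful, consistently with [23]. Neither term of (1) can be dropped: $H=0$ gives the type $I$ algebra $\{U\}'$, and $\gamma=0$ gives $\mathcal B(\mathcal H)$.

## 5 Remarks on finite commutants

The assumption on $N'$ in Theorem 1 cannot be weakened, even if arbitrary generators are allowed.

**Theorem 2.** *For a von Neumann algebra $N\subseteq\mathcal B(\mathcal H)$ the following conditions are equivalent:*

a) $N'$ *is properly infinite;*

b) *every admissible triple $(N\subseteq A,\alpha)$ is realized by a QDS on $\mathcal B(\mathcal H)$;*

c) *the triple $(N\otimes1\subseteq\mathcal B(\mathcal H\otimes\mathbb C^2),\mathrm{id})$ is realized by a QDS on $\mathcal B(\mathcal H)$.*

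*Proof.* Theorem 1 gives a) ⇒ b), and b) ⇒ c) is clear.

Assume c). The flow is trivial, so $\mathcal A(\Phi)$ consists of constant sequences. We obtain a normal UCP complete isometry $J:\mathcal B(\mathcal H\otimes\mathbb C^2)\to\mathcal B(\mathcal H)$ with $J(x\otimes1)=x$ for $x\in N$. Write it in Kraus form,

$$J(a)=\sum_iv_i^*av_i,\qquad v_i:\mathcal H\to\mathcal H\otimes\mathbb C^2,\qquad\sum_iv_i^*v_i=1.$$

For $x\in N$, expanding the product gives

$$\sum_i\big((x\otimes1)v_i-v_ix\big)^*\big((x\otimes1)v_i-v_ix\big)=0.$$

Hence each $v_i$ is a column with two entries in $N'$. By polar decomposition, its range projection $s_i\in M_2(N')$ is equivalent to a subprojection of $\operatorname{diag}(1,0)$.

Suppose that $N'$ is not properly infinite. Then $M_2(N')$ has a normal tracial state $\tau$, and $\tau(s_i)\leqslant1/2$ for all $i$. Write $\tau=\sum_k\langle\zeta_k,\cdot\,\zeta_k\rangle$ with $\sum_k\|\zeta_k\|^2=1$. Choose $m$ so that $\zeta=(\zeta_1,\dots,\zeta_m)\in\mathcal H\otimes\mathbb C^2\otimes\mathbb C^m$ has $\|\zeta\|^2>1/2$. For every unit vector $\xi\in\mathcal H\otimes\mathbb C^m$,

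$$\begin{aligned}
\big\langle\xi,(J\otimes\mathrm{id})(|\zeta\rangle\langle\zeta|)\,\xi\big\rangle&=\sum_i|\langle\zeta,(v_i\otimes1)\xi\rangle|^2\\
&\leqslant\sum_i\|(s_i\otimes1)\zeta\|^2\,\|(v_i\otimes1)\xi\|^2\leqslant\tfrac12 .
\end{aligned}$$

Thus $J\otimes\mathrm{id}$ strictly decreases the norm of $|\zeta\rangle\langle\zeta|$, a contradiction. ∎

**Corollary 3.** *A von Neumann algebra $N$ is of type $III$ if and only if, in every faithful normal representation of $N$, every admissible triple $(N\subseteq A,\alpha)$ is realized by a QDS.*

*Proof.* If $N$ is of type $III$, so is its commutant in every representation, and Theorem 2 applies. Otherwise $N'$ contains a nonzero finite projection $p$, with central support $z$. The representation of $N$ on $p\mathcal H\oplus(1-z)\mathcal H$ is faithful, and its commutant has the finite summand $pN'p$. So condition b) of Theorem 2 fails in this representation. ∎

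*Remark 4.* A finite commutant restricts the asymptotic algebra, but one dephasing qubit can still produce the decoherence-free algebra. Let $N=1\otimes N_0$ act on $\mathbb C^2\otimes\mathcal H_0$. This covers every $II_1$ factor in every representation. The recent preprint [20] shows that every von Neumann algebra with separable predual is generated by two self-adjoint operators; we use it only in this remark. Let $a,b$ be such generators of $N_0'$, with $a\geqslant1$, and take

$$H=\begin{pmatrix}b&a\\a&0\end{pmatrix}.$$

By Lemma 1, any $X\in\mathcal N(\Phi^H)$ commutes with $\sigma_z$ and $\sigma_x\otimes a$. So $X=1\otimes x$ with $[a,x]=0$. The operator $\mathcal L(X)=\mathrm i\operatorname{diag}([b,x],0)$ must have the same form, which forces $[b,x]=0$. Since $N$ is fixed pointwise, $\mathcal N(\Phi^H)=N$.

## 6 Conclusions

We classified the triples formed by the decoherence-free algebra, the asymptotic algebra and the asymptotic flow of a norm-continuous Markovian evolution. Injectivity of the asymptotic algebra and norm-continuity of a flow preserving the decoherence-free algebra are the only constraints. All triples already occur for a single dephasing qubit, and the type $III$ algebras are exactly those for which the choice of representation imposes no further restriction.

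Two questions remain open. One is to list the triples that occur in a fixed representation with finite commutant. The other is to treat unbounded Hamiltonians, for which the asymptotic flow may be outer, as the modular flow of a type $III$ factor is.

## Appendix. Generic relaxation in finite dimension

**Lemma 3.** *Let $Q\neq0$ be a self-adjoint $d\times d$ matrix, and let $U=\sigma_z\otimes1$ on $\mathbb C^2\otimes\mathbb C^d$. For a dense set of pairs $(G_+,G_-)$ of self-adjoint matrices, the Hamiltonian*

$$G=\begin{pmatrix}G_+&Q\\Q&G_-\end{pmatrix}$$

*satisfies $\lim_{t\to\infty}\Phi^G_t(X)=\frac{\operatorname{tr}X}{2d}\,1$ for all $X$.*

*Proof.* Let $G_+u_i=a_iu_i$ and $G_-v_k=b_kv_k$, with $(u_i)$ and $(v_k)$ orthonormal bases. Consider the following conditions:

(i) $\langle u_i,Qv_k\rangle\neq0$ for all $i,k$;

(ii) the numbers $a_i-a_j$ $(i\neq j)$ and $b_k-b_l$ $(k\neq l)$ are nonzero and pairwise distinct.

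Under rotations of the two bases, each matrix element in (i) is a nonzero real-analytic function on the connected manifold $\mathrm U(d)\times\mathrm U(d)$. So an arbitrarily small rotation achieves (i). An arbitrarily small change of the eigenvalues then achieves (ii).

Assume (i) and (ii), and let $\mathcal L(X)=\mathrm i\lambda X$ with $\lambda$ real. For the Hilbert–Schmidt product,

$$0=\operatorname{Re}\langle X,\mathcal L(X)\rangle_{\rm HS}=-\tfrac\gamma2\|UXU-X\|_{\rm HS}^2 .$$

Hence $X=\operatorname{diag}(X_+,X_-)$, and

$$[G_\pm,X_\pm]=\lambda X_\pm,\qquad QX_-=X_+Q,\qquad QX_+=X_-Q .$$

Suppose $\lambda\neq0$. By (ii), one block vanishes and the other is a multiple of some $|u_i\rangle\langle u_j|$ or $|v_k\rangle\langle v_l|$. That block is annihilated by $Q$, so it vanishes too by (i).

Suppose $\lambda=0$. Then $X_+$ and $X_-$ are diagonal in the two bases, with entries $x_i$ and $y_k$. The relation $QX_-=X_+Q$ reads $\langle u_i,Qv_k\rangle(y_k-x_i)=0$, so $X$ is a scalar.

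Thus $0$ is the only eigenvalue of $\mathcal L$ on the imaginary axis, and its eigenspace is $\mathbb C1$. The semigroup is bounded, so it converges to a projection onto $\mathbb C1$. It preserves the trace, which identifies the limit. ∎
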